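\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Inj}{Inj}
\newcommand{\AAA}{\mathfrak{a}}
\newcommand{\BBB}{\mathfrak{b}}
\newcommand{\GGG}{\mathfrak{g}}
\newcommand{\III}{\mathfrak{i}}
\newcommand{\JJJ}{\mathfrak{j}}
\newcommand{\TTT}{\mathfrak{t}}
\newcommand{\UUU}{\mathfrak{u}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\bbb}{\mathcal{B}}
\newcommand{\ccc}{\mathcal{C}}
\newcommand{\mmm}{\mathcal{M}}
\newcommand{\ooo}{\mathcal{O}}
\newcommand{\sss}{\mathcal{S}}
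\newcommand{\vvv}{\mathcal{V}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\lra}{\longrightarrow}

\title{An \'etale sheaf of Hochschild complexes on arbitrary schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Over any commutative ring, we construct a single sheaf $\CC$ of $B_\infty$-algebras on the category of schemes and morphisms with vanishing cotangent complex, such that $\CC(X)$ is quasi-isomorphic to the Hochschild complex of $X$ for every scheme $X$. It is acyclic on every $X$, which yields Zariski, \'etale and pro-\'etale local to global spectral sequences without finiteness hypotheses. The result extends to quasi-separated algebraic spaces, but not to all algebraic spaces. Among the classes of flat, locally finitely presented morphisms which are stable under base change, the \'etale morphisms form the largest one for which it holds.
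\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a commutative ring. Lowen and Van den Bergh \cite{LVdB} attach a Hochschild complex to every $k$-linear abelian category. For the category of all $\ooo_X$-modules on a $k$-scheme $X$, we denote this complex by $\CC(X,\ooo_X)$ and its cohomology by $HH^*(X)$. Modules on the \'etale site similarly give a complex $\CC(X_\et,\ooo_X)$, which also makes sense for an algebraic space. These complexes are $B_\infty$-algebras \cite{GJ,Keller}. Between $B_\infty$-algebras, the symbol $\cong$ stands for an isomorphism in their homotopy category.

When $k$ is a field, Lowen \cite{Lowen} constructed a Zariski sheaf of $B_\infty$-algebras on $X$ which is acyclic on each \emph{quasi-compact} open $U$, and whose sections over such a $U$ are $\cong\CC(U,\ooo_U)$. This gives a local to global spectral sequence for quasi-compact $X$. We remove the hypotheses on $k$, $X$ and $U$, and we replace open immersions by a much larger class of morphisms.

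Call a morphism $Y\to X$ \emph{$L$-\'etale} if its cotangent complex $L_{Y/X}$ is acyclic. \'Etale and weakly \'etale morphisms are examples \cite[Proposition 2.3.3]{BS}. Let $\sss$ be the site of all algebraic spaces over $k$ and $L$-\'etale morphisms, with the fpqc coverings which consist of such morphisms. We construct one sheaf $\CC$ of $B_\infty$-algebras on $\sss$ with the following properties (Theorem \ref{main}).
\begin{enumerate}
\item $\CC(X)\cong\CC(X,\ooo_X)$ \emph{for every scheme $X$}.
\item $R\Gamma(X,\CC)=\CC(X)$ \emph{for every $X$}, in the Zariski, \'etale and pro-\'etale topologies and in that of $\sss$. Moreover $\CC$ is flabby.
\item $\CC(X)\cong\CC(X_\et,\ooo_X)$ for every algebraic space $X$ which is Zariski locally quasi-separated (for instance a scheme), or locally of finite type over $k$.
\end{enumerate}
Here functoriality and glueing hold strictly, and not only up to homotopy. For an arbitrary scheme $X$ and each topology $\tau$ in (2), we deduce a spectral sequence
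$$E_2^{p,q}=H^p(X_\tau,\mathbf{H}^q\CC)\Rightarrow HH^{p+q}(X)$$
(Theorem \ref{spectr}).

In \S\ref{limits} we show that the natural further extensions are false. A class of flat, locally finitely presented morphisms, stable under base change, for which Hochschild cohomology is a presheaf of Gerstenhaber algebras extending $\ooo$, consists of \'etale morphisms (Theorem \ref{optimal}). So there is no smooth, syntomic or fppf version. Also, no sheaf satisfies (2) and (3) for all algebraic spaces, or for Deligne--Mumford stacks (Proposition \ref{counter}).

The construction has two steps. Over a field, the first produces the presheaf
$$\PP^p(X)=\prod_{X\leftarrow V_0\leftarrow\dots\leftarrow V_p}\Hom_k(\ooo(V_1)\otimes\dots\otimes\ooo(V_p),\ooo(V_p)),$$
where the $V_i$ are affine and the arrows are $L$-\'etale. In the second step we let $\CC^p$ be the $p$-th term of the cosimplicial Godement resolution of $\PP^p$. Taking this diagonal, instead of a total complex, preserves the $B_\infty$-structure over any base ring.

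Several earlier results are close to ours. The complex $\PP(X)$ is the Hochschild complex of a map-graded category \cite{Lowenmap}. The idea of using such complexes for local to global questions is attributed to Van den Bergh in \cite{Lowensupp}, where they are shown to form a sheaf for certain covers of the grading category, and where the Mayer--Vietoris sequences of \cite{LVdB} are recovered. In characteristic zero, Hinich \cite{Hinich} and Van den Bergh \cite{VdB} construct derived sections which retain operadic structure, and \cite{VdB} compares polydifferential operators with the Hochschild complex of a smooth separated scheme. Also in characteristic zero, Farr \cite{Farr} treats singular schemes by means of an $E_2$-algebra in the $\infty$-category of Zariski sheaves, and identifies its sections over the affine opens of a quasi-compact separated scheme. \'Etale descent for Hochschild \emph{homology} is due to Weibel and Geller \cite{WG}. \'Etale functoriality of Hochschild cohomology was suggested by Kontsevich \cite[\S 8.4]{Kontsevich}. Belmans, Fu and Krug \cite[\S A.2]{BFK} prove it in the smooth setting, on the level of vector spaces.

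Lastly, a local to global spectral sequence for ringed spaces was announced in \cite{Lowen,Lowensupp}. Our method gives a flabby sheaf of $B_\infty$-algebras with the correct sections over all opens, for every ringed space and for a more general class of stacks of Grothendieck categories (Theorem \ref{ringed}).

\section{Presheaves of Hochschild complexes}

\subsection{Conventions}\label{conv}
Unadorned tensor products and $\Hom$'s are over $k$. Spaces and their sheaves of modules belong to a fixed universe. As in \cite[\S 2.5]{LVdB}, Hochschild complexes, and sheaves of them, are formed in a larger universe in which our categories are small. A morphism of complexes of presheaves is a \emph{sectionwise} quasi-isomorphism if it is a quasi-isomorphism on every object.

For a cosimplicial complex $K^\bullet$ we put $\Tot K=\prod_{p\geq0}K^p[-p]$, with the total differential. Recall that a morphism of complexes with complete filtrations $K=F^0\supset F^1\supset\cdots$ is a quasi-isomorphism if it is one on the graded pieces. In particular $\Tot$ preserves levelwise quasi-isomorphisms. For a bicosimplicial complex, the Eilenberg--Zilber theorem says that the Alexander--Whitney map from the iterated $\Tot$ to $\Tot$ of the diagonal is a natural homotopy equivalence. This map is compatible with a coaugmentation in one of the two variables.

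For a presheaf of complexes $K$ on a category $\vvv$, put
$$\holim_\vvv K=\Tot\Big([n]\longmapsto\prod_{V_0\leftarrow\dots\leftarrow V_n}K(V_n)\Big).$$
If $\vvv$ has a final object $U$, then $K(U)\to\holim_\vvv K$ is a homotopy equivalence.

By an \emph{operad} we always mean a non-symmetric operad of complexes $(P(p))_{p\geq0}$ with multiplication. That is, we are given cycles $\mu_p\in P(p)$ of degree zero such that $\mu_1$ is the unit and $\mu_p\circ_i\mu_q=\mu_{p+q-1}$. An operad is a cosimplicial complex \cite[\S 3]{MS}: for $f\in P(p)$ and $1\leq i\leq p$,
\begin{equation}\label{cosimp}
d^0f=\mu_2\circ_2f,\quad d^if=f\circ_i\mu_2,\quad d^{p+1}f=\mu_2\circ_1f,\quad s^{i-1}f=f\circ_i\mu_0.
\end{equation}
The cup product and the braces make $\Tot P$ into a $B_\infty$-algebra, functorially in $P$ \cite{GV,GJ}. Each component of these operations is a finite sum, so they are defined on the product.

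\subsection{The Hochschild complex of a graded category}
For a $k$-module $M$, let $\bot M$ be the free module on the set $M$, and let $\bar M\to M$ be the chain complex of the standard simplicial resolution $\bot^{\bullet+1}M$. This is a functorial free resolution. The shuffle product gives associative and unital maps $\bar M\otimes\bar N\to\overline{M\otimes N}$. Hence a linear category $\AAA$ has a functorial resolution by a dg category $\bar\AAA$, and likewise for bimodules. If $k$ is a field, one may take $\bar M=M$ throughout. By a bimodule we mean a dg bimodule over the resolved categories, and derived functors are taken in this sense. Ordinary bimodules are examples.

A \emph{$\vvv$-graded category} $\GGG$ \cite{Lowenmap} has a set of objects over each $V\in\vvv$. For $v:V'\to V$ and objects $A'$, $A$ over $V'$, $V$, it has a $k$-module $\GGG_v(A',A)$. These modules have associative, unital, bilinear compositions lying over those of $\vvv$. Substitution of cochains defines an operad
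$$P(\GGG)(p)=\prod\Hom\big(\bar\GGG_{v_1}(A_1,A_0)\otimes\dots\otimes\bar\GGG_{v_p}(A_p,A_{p-1}),\ \bar\GGG_{v_1\cdots v_p}(A_p,A_0)\big).$$
The product runs over the chains $V_0\xleftarrow{v_1}\cdots\xleftarrow{v_p}V_p$ and the objects $A_i$ over $V_i$. We put $\CC(\GGG)=\Tot P(\GGG)$. Replacing the target by a graded bimodule $N=(N_v(A',A))$ gives a complex $\CC(\GGG,N)$. Restriction of cochains along a functor $\vvv'\to\vvv$ is a morphism of operads.

If $\vvv$ is a point, we recover the Hochschild complex of a linear category $\AAA$, in its derived (Shukla) form, and $\CC(\AAA,N)=\RHom_{\AAA\text{-}\AAA}(\AAA,N)$. For a functor $\AAA\to\BBB$ we abbreviate $\CC(\AAA,\bar\BBB)$ to $\CC(\AAA,\BBB)$. By \cite[Theorem 6.6]{LVdB}, the Hochschild complex of an abelian category $\ccc$ with enough injectives is $\cong\CC(\Inj\ccc)$, where $\Inj\ccc$ is the category of injective objects. We use this model from now on.

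A presheaf $\AAA$ of linear categories on $\vvv$ defines a graded category by
$$\AAA_v(A',A)=\AAA_{V'}(A',v^*A).$$
We write $P_\vvv(\AAA)$, $\CC_\vvv(\AAA)$ and $\CC_\vvv(\AAA,N)$ for the associated operad and complexes. For $v:V'\to V$, let $N^v$ be the $\AAA_V$-bimodule $N_v(v^*-,-)$.

\begin{lemma}\label{filter}
Let $\AAA'\to\AAA$ be a morphism of presheaves of linear categories. Let $N$ and $N'$ be graded bimodules over $\AAA$ and $\AAA'$, and let $N\to N'$ be a morphism over $\AAA'$. If $\CC(\AAA_V,N^v)\to\CC(\AAA'_V,N'^v)$ is a quasi-isomorphism for every $v:V'\to V$, then so is $\CC_\vvv(\AAA,N)\to\CC_\vvv(\AAA',N')$.
\end{lemma}

\begin{proof}
Let $F^n\subset\CC_\vvv(\AAA,N)$ consist of the cochains which vanish on all chains with fewer than $n$ non-identity arrows. Faces do not increase the number of such arrows, so this is a complete filtration by subcomplexes. The quotient $F^n/F^{n+1}$ is a product over the chains $\sigma=(V_0\xleftarrow{v_1}\cdots\xleftarrow{v_n}V_n)$ without identities. Put $v=v_1\cdots v_n$, and let $B_i$ be the bar resolution of the bimodule $\bar\AAA_{V_i}$. Only the faces which remove an identity arrow contribute to the differential of the quotient. So the factor at $\sigma$ is $\Hom_{\AAA_{V_0}\text{-}\AAA_{V_n}}(B_\sigma,N_v)[-n]$, where
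$$B_\sigma=B_0\otimes_{\bar\AAA_{V_0}}\bar\AAA_{v_1}\otimes_{\bar\AAA_{V_1}}B_1\otimes_{\bar\AAA_{V_1}}\cdots\otimes_{\bar\AAA_{V_{n-1}}}\bar\AAA_{v_n}\otimes_{\bar\AAA_{V_n}}B_n.$$
This is a semi-free bimodule which computes the derived tensor product of the $\AAA_{v_i}$. Since each $\AAA_{v_i}(-,A)$ is representable, composition $B_\sigma\to\bar\AAA_v$ is a quasi-isomorphism. Hence the factor is $\RHom(\AAA_v,N_v)[-n]$.

The bimodule $\AAA_v$ is obtained from $\AAA_{V_0}$ by derived extension of scalars along $v^*$ in one variable. By adjunction, the factor is therefore $\CC(\AAA_{V_0},N^v)[-n]$. On cohomology these identifications are natural in $(\AAA,N)$. So our map is a quasi-isomorphism on the graded pieces.
\end{proof}

\subsection{The presheaf $\CC_\AAA$}
Pulling $\AAA$ back to the slice categories $\vvv/U$, we obtain a presheaf of operads and a presheaf of $B_\infty$-algebras on $\vvv$:
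$$P_\AAA(U)=P_{\vvv/U}(\AAA),\qquad\CC_\AAA(U)=\CC_{\vvv/U}(\AAA).$$

\begin{lemma}\label{holim}
The map $\CC_\vvv(\AAA)\to\holim_\vvv\CC_\AAA$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
It suffices to treat each arity $p$ separately. A chain in $\vvv/U$ is a chain $V_0\leftarrow\dots\leftarrow V_p$ in $\vvv$ together with an arrow $V_0\to U$. So the presheaf $P_\AAA(p)$ is a product of presheaves $U\mapsto M^{\vvv(V_0,U)}$, one for each factor $M$ of $P_\vvv(\AAA)(p)$. The $\holim$ of such a presheaf is the complex of cochains, with values in $M$, on the nerve of $V_0/\vvv$. This category has an initial object, so the map from $M$ is a homotopy equivalence.
\end{proof}

Consider the following condition on $\AAA$.
\begin{itemize}
\item[(E)] For every $V\to U$, the map $\CC(\AAA_V)\to\CC(\AAA_U,\AAA_V)$ is a quasi-isomorphism.
\end{itemize}

\begin{proposition}\label{local}
Suppose that $\AAA$ satisfies \textup{(E)}, and let $U\in\vvv$.
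\begin{enumerate}
\item On $\vvv/U$, the presheaves $\CC_\AAA$ and $Z_U:V\mapsto\CC(\AAA_U,\AAA_V)$ are linked by sectionwise quasi-isomorphisms.
\item Restriction to the final object of $\vvv/U$ is a quasi-isomorphism of $B_\infty$-algebras $\CC_\AAA(U)\to\CC(\AAA_U)$.
\item Under \textup{(2)}, the map induced on cohomology by $V\to U$ is
$$HH^*(\AAA_U)\lra HH^*(\AAA_U,\AAA_V)\xleftarrow{\ \sim\ }HH^*(\AAA_V).$$
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\AAA'$ be the constant presheaf on $\vvv/U$ with value $\AAA_U$, with its canonical map to $\AAA$. Put $Q(V)=\CC_{\vvv/V}(\AAA',\bar\AAA)$. For $V''\to V'\to U$, the map $\CC(\AAA_{V'},\AAA_{V''})\to\CC(\AAA_U,\AAA_{V''})$ is a quasi-isomorphism, because both sides receive compatible quasi-isomorphisms from $\CC(\AAA_{V''})$. By Lemma \ref{filter}, $\CC_\AAA\to Q$ is a sectionwise quasi-isomorphism.

On the other hand, $Q(V)$ is $\Tot$ of the diagonal of the bicosimplicial complex which defines $\holim_{\vvv/V}Z_U$. By \S\ref{conv}, the coaugmentation $Z_U\to Q$ is a sectionwise quasi-isomorphism. This proves (1).

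Restriction to the final object of $\vvv/V$ is a retraction $Q(V)\to Z_U(V)$ of the coaugmentation. Its composition with $\CC_\AAA(V)\to Q(V)$ equals $\CC_\AAA(V)\to\CC(\AAA_V)\to Z_U(V)$. The case $V=U$ gives (2), and the general case gives (3).
\end{proof}

An analogue of (2) for diagrams of fully faithful functors is proved in \cite{Lowensupp}.

\section{Acyclic sheaves of Hochschild complexes}

\subsection{The diagonal of a cosimplicial operad}
Gerstenhaber and Voronov \cite{GV} observed that the cochains of a simplicial set form an operad. Their formulas work with coefficients, as follows. For $1\leq i\leq p$, $q\geq0$ and $n=p+q-1$, define monotone maps $\alpha:[p]\to[n]$ and $\beta:[q]\to[n]$ by
$$\alpha(j)=\begin{cases}j&\text{if }j<i,\\ j+q-1&\text{if }j\geq i,\end{cases}\qquad\beta(j)=j+i-1.$$

\begin{lemma}\label{diag}
Let $P^\bullet$ be a cosimplicial object in operads. The complexes $(DP)(p)=P^p(p)$ form an operad, with the elements $\mu_p\in P^p(p)$ and the compositions
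$$f\circ_ig=(\alpha_*f)\circ_i(\beta_*g)\in P^n(n).$$
Its cosimplicial complex is the diagonal of $P^\bullet(\bullet)$. A coaugmentation $P^{-1}\to P^\bullet$ induces a morphism of operads $P^{-1}\to DP$.
\end{lemma}

\begin{proof}
Consider a planar rooted tree with $n$ leaves. A vertex $x$ with $p$ inputs has $p+1$ corners: before, between and after its inputs. Sending a corner to the number of leaves on its left defines a monotone map $\gamma_x:[p]\to[n]$. For a tree with two vertices these maps are $\alpha$ and $\beta$. Label each vertex $x$ by an element $f_x$ of $DP$. The cosimplicial operators are morphisms of operads. So, by induction, any way of composing the $f_x$ along the tree gives the composite in $P^n$ of the elements $(\gamma_x)_*f_x$. This proves the associativity axioms.

The unit axioms and the relations between the $\mu_p$ hold because the cosimplicial operators preserve each $\mu_p$. In the four formulas (\ref{cosimp}), the operator applied to $f$ in the direction of $P^\bullet$ is respectively $d^0$, $d^i$, $d^{p+1}$ and $s^{i-1}$. So we obtain the diagonal. The last claim holds since $D$ is functorial and sends a constant cosimplicial operad to its value.
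\end{proof}

\subsection{The sheaf $\GG P$}
Fix a site, and write $a$ for sheafification. We use the Godement resolution in the form given by Barr \cite{Barr}, which does not require points. By his theorem, there is a morphism $\pi$ from a Grothendieck topos $\bbb$ to the topos of sheaves, such that $\pi^*$ is faithful, all epimorphisms of $\bbb$ split, and all subobjects in $\bbb$ have complements. For a topological space one can take for $\bbb$ the sheaves on the underlying discrete set.

Call the sheaves $\pi_*M$, for $M$ a $k$-module in $\bbb$, \emph{Godement sheaves}. They are closed under products. The functor $M\mapsto(\pi_*M)(U)=\Hom_\bbb(\pi^*U,M)$ is exact and $\pi_*$ preserves injectives. So a Godement sheaf has no higher cohomology on any object, and hence no higher \v Cech cohomology for any covering. It is also \emph{flabby}: restriction along a monomorphism is surjective, as one sees by extending by zero in $\bbb$.

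For a presheaf $F$, the monad $\pi_*\pi^*$ gives a cosimplicial sheaf
$$G^nF=(\pi_*\pi^*)^{n+1}aF.$$
It resolves $aF$, because the augmented complex becomes contractible under $\pi^*$. The functors $F\mapsto(G^nF)(U)$ are exact. They are also defined on presheaves of sets and preserve finite products, so they preserve multilinear operations and the identities between them. Thus, if $P$ is a presheaf of operads, applying $G^\bullet$ degreewise gives a cosimplicial sheaf of operads. Put
$$\GG P=\Tot D(G^\bullet P)=\prod_{p\geq0}G^p(P(p))[-p].$$
By Lemma \ref{diag}, this is a sheaf of $B_\infty$-algebras, with a morphism $\Tot P\to\GG P$ of presheaves of $B_\infty$-algebras. Its components are Godement sheaves.

\begin{proposition}\label{godement}
Suppose that the complexes $P(p)(U)$ have no cohomology in negative degrees. Then $a\Tot P\to\GG P$ is a quasi-isomorphism, and $\GG P$ has a sectionwise quasi-isomorphism to a complex of Godement sheaves in degrees $\geq0$. In particular, for every object $U$,
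$$(\GG P)(U)=R\Gamma(U,\GG P)=R\Gamma(U,a\Tot P).$$
\end{proposition}

\begin{proof}
As complexes, $\Tot P$ and $\GG P$ depend only on the cosimplicial presheaf of complexes underlying $P$. Both constructions preserve sectionwise quasi-isomorphisms. So we may replace $P(p)$ by its quotient $\tau_{\geq0}P(p)$. Then the products over $p$ are finite in each degree. By the Eilenberg--Zilber theorem, $\GG P$ is now homotopy equivalent, compatibly with the maps from $\Tot P$, to the total complex of the resolution $G^\bullet(\Tot P)$.
\end{proof}

The operads $P(\GGG)$ satisfy the hypothesis. Indeed, replacing the target $\bar\GGG$ by $\GGG$ gives a quasi-isomorphic complex in degrees $\geq0$.

\begin{definition}
A presheaf $\AAA$ of linear categories on a site $\vvv$ is \emph{admissible} if it satisfies (E) and the following condition.
\begin{itemize}
\item[(D)] For $A,B\in\AAA_U$, the presheaf $V\mapsto\AAA_V(A|_V,B|_V)$ on $\vvv/U$ is a sheaf with no higher cohomology on any object of $\vvv/U$.
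\end{itemize}
\end{definition}

\begin{proposition}\label{machine}
If $\AAA$ is admissible, then for every $U\in\vvv$ the maps
$$(\GG P_\AAA)(U)\longleftarrow\CC_\AAA(U)\lra\CC(\AAA_U)$$
are quasi-isomorphisms of $B_\infty$-algebras.
\end{proposition}

\begin{proof}
The second map is treated in Proposition \ref{local}(2). For the first, by Propositions \ref{godement} and \ref{local}(1), we have to show that $Z_U(U)\to R\Gamma(U,aZ_U)$ is an isomorphism. We may replace the coefficients $\bar\AAA_V$ in $Z_U$ by $\AAA_V$. The resulting complex lies in degrees $\geq0$. Since $\bar\AAA_U$ is degreewise free, its components are products of sheaves as in (D).

Such a product again has no higher cohomology on any object. Indeed, injective resolutions of the factors are resolutions as presheaves. So their product is an injective resolution which is exact on sections.
\end{proof}

\subsection{The sheaf of a ringed space}
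Let $\ccc$ be a stack of $k$-linear Grothendieck categories on a topological space $X$. Following Gabriel's terminology for localizing subcategories \cite{Gabriel}, we call $\ccc$ \emph{stable} if each restriction functor $j^*:\ccc(U)\to\ccc(V)$ is exact, has a fully faithful right adjoint $j_*$, and has a kernel which is closed under essential extensions.

Modules over any sheaf of $k$-algebras form a stable stack. Indeed, if $M\subset E$ is essential and $j^*M=0$, then $j_!j^*E\subset E$ meets $M$ in zero, so $j^*E=0$. The same argument applies to twisted sheaves. It also applies to modules on a ringed topos mapping to $X$, for example on a Deligne--Mumford stack with underlying space $X$.

\begin{theorem}\label{ringed}
For a stable stack $\ccc$ on $X$, there is a flabby sheaf of $B_\infty$-algebras on $X$ which is acyclic on every open $U$, and whose sections over $U$ are $\cong$ the Hochschild complex of $\ccc(U)$.
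\end{theorem}

\begin{proof}
After replacing $\ccc$ by an equivalent stack, we may suppose that it is a strict presheaf. By Propositions \ref{godement} and \ref{machine}, it suffices to show that $\AAA_U=\Inj\ccc(U)$ defines an admissible presheaf.

Let $V\subset U$ and $E\in\AAA_U$. The largest subobject $E'$ of $E$ killed by $j^*$ is its own injective hull, so $E=E'\oplus E''$. The kernel and cokernel of $E''\to j_*j^*E''$ are killed by $j^*$. Hence this map is a monomorphism, and it splits. It is then an isomorphism, since $j_*j^*E''$ has no non-zero subobject killed by $j^*$. It follows that $\Hom(-,j^*E)=\Hom(j_*-,E'')$, so $j^*E$ is injective and $\AAA$ is a presheaf. It also follows that $E\to j_*j^*E$ is a split epimorphism. So the sheaves in (D) are flabby, and (D) holds.

The functor $j_*$ preserves injectives, so for $F\in\AAA_V$ the module $\AAA_V(j^*-,F)=\AAA_U(-,j_*F)$ is representable. Therefore
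$$(\AAA_V\otimes^L_{\AAA_U}\AAA_V)(F',F)=\AAA_V(F',j^*j_*F)=\AAA_V(F',F).$$
By adjunction, $\CC(\AAA_U,\AAA_V)=\RHom_{\AAA_V\text{-}\AAA_V}(\AAA_V\otimes^L_{\AAA_U}\AAA_V,\AAA_V)$, and (E) follows.
\end{proof}

\subsection{The sheaf $\CC$ on $\sss$}\label{thesheaf}
Let $g$ be $L$-\'etale. By the transitivity triangle, $gf$ is $L$-\'etale if and only if $f$ is. Moreover, flat $L$-\'etale morphisms are stable under base change. So the usual fibre product of a flat morphism of $\sss$ with any morphism of $\sss$ is a fibre product in $\sss$. Hence the coverings described in the introduction do form a pretopology. For $X\in\sss$, we take $X_\et$ to consist of all algebraic spaces \'etale over $X$.

An \emph{affine basis} of one of our sites is a full subcategory of affine schemes by which every object can be covered. By the comparison lemma \cite[III.4.1]{SGA4}, restriction to an affine basis with the induced topology is an equivalence on sheaves. It commutes with sheafification. The category $\aaa$ of all affine schemes in $\sss$ is an affine basis of $\sss$. Its topology is generated by the finite, jointly surjective families of flat morphisms of $\aaa$. We view $\ooo$ as a presheaf of linear categories with one object.

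\begin{proposition}\label{Oadm}
The presheaf $\ooo$ on $\aaa$ is admissible.
\end{proposition}

\begin{proof}
By faithfully flat descent, $\ooo$ is a sheaf without higher \v Cech cohomology for the families above. Cartan's criterion \cite[Tag 03F9]{Stacks} says that such vanishing, for a cofinal system of coverings of all objects, implies the vanishing of higher cohomology. This gives (D).

For (E) we use Quillen's spectral sequence \cite[\S 8]{Quillen}. Let $A\to B$ be $L$-\'etale. The map $\CC(B)\to\CC(A,B)$ is obtained by applying $\RHom_B(-,B)$ to the map of derived Hochschild chain complexes
\begin{equation}\label{chains}
B\otimes^L_{A\otimes^LA}A\lra B\otimes^L_{B\otimes^LB}B.
\end{equation}
We compute (\ref{chains}) with a morphism $R_\bullet\to S_\bullet$ of simplicial polynomial $k$-algebras resolving $A\to B$. For a polynomial algebra we have naturally
$$HH_q(R_n,B)=\Lambda_B^q(B\otimes_{R_n}\Omega_{R_n/k}).$$
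The cone of $B\otimes_{R_\bullet}\Omega_{R_\bullet/k}\to B\otimes_{S_\bullet}\Omega_{S_\bullet/k}$ is $L_{B/A}$. So this map is a weak equivalence of degreewise free simplicial modules, and hence a simplicial homotopy equivalence. It remains one after applying $\Lambda^q_B$. The spectral sequences of the two first quadrant double complexes now show that (\ref{chains}) is a quasi-isomorphism.
\end{proof}

For $X\in\sss$, let $\aaa/X$ be the category of affine objects of $\sss/X$. We define presheaves on $\sss$ by
$$P(X)=P_{\aaa/X}(\ooo),\qquad\PP=\Tot P,\qquad\CC=\GG P.$$
Thus $\CC$ is a flabby sheaf of $B_\infty$-algebras. Its restriction to $\aaa$ is $\GG P_\ooo$.

\begin{proposition}\label{acyc}
For every $X\in\sss$ we have $R\Gamma(X,\CC)=\CC(X)$, on $\sss$ and on the Zariski, \'etale and pro-\'etale sites of $X$.
\end{proposition}

\begin{proof}
The coverings of these sites are coverings in $\sss$, with the same fibre products. So the restrictions of Godement sheaves have no higher cohomology, by Cartan's criterion. Now apply Proposition \ref{godement}.
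\end{proof}

\begin{proposition}\label{basis}
Let $\vvv$ be an affine basis of $\sss/X$, of $X_\et$, or of the Zariski site of a scheme $X$. Then
$$\CC(X)\longleftarrow\PP(X)\lra\CC_\vvv(\ooo)$$
are quasi-isomorphisms of $B_\infty$-algebras.
\end{proposition}

\begin{proof}
By Proposition \ref{acyc}, on the site in question $\CC$ has a sectionwise quasi-isomorphism to a bounded below complex $I$ of injective sheaves. By the comparison lemma, the $I^n$ restrict to injective sheaves on $\vvv$, hence to injective presheaves, with limit $I^n(X)$. So $\CC(X)\to\holim_\vvv\CC$ is a quasi-isomorphism.

Take first $\vvv=\aaa/X$. Then $\PP(X)\to\holim_\vvv\PP$ is a quasi-isomorphism by Lemma \ref{holim}. The map $\PP\to\CC$ is one on affine schemes by Propositions \ref{machine} and \ref{Oadm}. Hence it is one on $X$.

It follows that $\PP(X)\to\holim_\vvv\PP$ is a quasi-isomorphism for every $\vvv$ as in the statement. For $V\in\vvv$, the map $\PP(V)\to\CC_{\vvv/V}(\ooo)$ is a quasi-isomorphism, since both sides map quasi-isomorphically to $\CC(\ooo(V))$ by Proposition \ref{local}(2). We conclude by taking $\holim_\vvv$ and using Lemma \ref{holim} again.
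\end{proof}

\subsection{The sections of $\CC$}
It remains to compare $\CC_\vvv(\ooo)$ with the category of modules. We treat together a scheme with its Zariski site and an algebraic space with its \'etale site.

Let $V\to X$ be an affine object of the site, and let $p_1,p_2$ be the projections of $V\times_XV$. The diagonal is open in $V\times_XV$. It is also closed, being cut out by the functions $p_1^*a-p_2^*a$ for $a\in\ooo(V)$. Thus
$$V\times_XV=V\sqcup W,$$
and $W$ is the union of the opens on which one of these functions is invertible. We call $V$ \emph{small} if finitely many of these opens suffice. This holds in the following cases.
\begin{itemize}
\item $V\to X$ is an open immersion. Then $W$ is empty.
\item $V$ maps into a quasi-separated open subspace of $X$. Then $W$ is quasi-compact.
\item $X$ is locally of finite type over $k$. Then we can use generators of $\ooo(V)$.
\end{itemize}

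In the Zariski case, the next result is \cite[Theorem 7.3.1]{LVdB}. The proof uses Keller's arrow category argument \cite{Keller}, whose graded form is discussed in \cite{Lowensupp}. The additional point in the \'etale case is that $W$ does not contribute.

\begin{proposition}\label{compare}
Let $\vvv$ be an affine basis consisting of small objects, and let $\III$ be the category of injective $\ooo$-modules on the site. Then $\CC_\vvv(\ooo)\cong\CC(\III)$.
\end{proposition}

\begin{proof}
Adjoin a new final object $\infty$ to $\vvv$. Let $\TTT$ be the graded category which is given by $\ooo$ over $\vvv$ and by $\III$ over $\infty$, and in which the module of morphisms from $V\in\vvv$ to $E\in\III$ is $E(V)$. Restriction gives morphisms of $B_\infty$-algebras
\begin{equation}\label{proj}
\CC_\vvv(\ooo)\longleftarrow\CC(\TTT)\lra\CC(\III).
\end{equation}
The intersection of their kernels is $R[-1]$, where $R$ is the total complex, over $m,n\geq0$, of
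$$\prod\Hom\Big(\bigotimes_{l=1}^m\bar\III(E_l,E_{l-1})\otimes\overline{E_m(V_0)}\otimes\bigotimes_{l=1}^n\overline{\ooo(V_l)},\ \overline{E_0(V_n)}\Big).$$
The product is over $E_0,\dots,E_m\in\III$ and $V_0\leftarrow\dots\leftarrow V_n$. Letting the value of a cochain act on the middle factor defines maps $\lambda:\CC(\III)\to R$ and $\rho:\CC_\vvv(\ooo)\to R$. The kernels of the two surjections (\ref{proj}) are the shifted cones of $\lambda$ and $\rho$. We show that $\lambda$ and $\rho$ are quasi-isomorphisms.

\emph{The map $\lambda$.} Presheaves of $\ooo$-modules on $\vvv$ are right modules over the linear category $\UUU$ with $\UUU(V',V)=\bigoplus_{V'\to V}\ooo(V')$. We have $R=\CC(\III,H)$, where $H(E,F)$ is the bar complex computing $\RHom_\UUU(E,F)$, and $\lambda$ is induced by $\bar\III\to H$. This last map is a quasi-isomorphism, by the comparison lemma and because injective sheaves are injective presheaves.

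\emph{The map $\rho$.} Let $\Gamma_V$ be the left $\III$-module $E\mapsto E(V)$. We also have $R=\CC_\vvv(\ooo,H')$, where for $v:V'\to V$ the complex $H'_v$ is the bar complex computing $\RHom_\III(\Gamma_V,\Gamma_{V'})$. The map $\rho$ is induced by $\bar\ooo\to H'$. Fix $v$ and put $A=\ooo(V)$, $A'=\ooo(V')$. By Lemma \ref{filter}, it suffices to show that
$$\CC(A,A')\lra\CC(A,H'_v)=\RHom_{\III\text{-}A}(\Gamma_V,\Gamma_{V'})$$
is a quasi-isomorphism.

Let $j:V\to X$ be the structure map and let $\JJJ$ be the category of injective modules on the site of $V$. Both $j^*$ and $j_*$ have exact left adjoints, so they restrict to adjoint functors between $\III$ and $\JJJ$. For an object $T$ over $V$, write $\Gamma'_T$ for the $\JJJ$-module $F\mapsto F(T)$. Our map factors as
\begin{equation}\label{factor}
\CC(A,A')\lra\RHom_{\JJJ\text{-}A}(\Gamma'_V,\Gamma'_{V'})\lra\RHom_{\III\text{-}A}(\Gamma_V,\Gamma_{V'}),
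\end{equation}
the second arrow being restriction along $j^*$. An injective resolution $\ooo_V\to I^\bullet$ gives a resolution $\JJJ(I^\bullet,-)$ of $\Gamma'_V$ by representable modules. Since $V'$ is affine, it follows that
$$\RHom_\JJJ(\Gamma'_V,\Gamma'_{V'})=I^\bullet(V')=R\Gamma(V',\ooo)=A'.$$
So the first arrow of (\ref{factor}) is a quasi-isomorphism.

For $F\in\JJJ$, the module $\JJJ(j^*-,F)=\III(-,j_*F)$ is representable. Hence
$$(\JJJ\otimes^L_\III\Gamma_V)(F)=(j_*F)(V)=F(V\times_XV)=F(V)\oplus F(W).$$
Here $V\times_XV$ lies over $V$ through $p_1$, while $A$ acts through $p_2$. The counit $\JJJ\otimes^L_\III\Gamma_V\to\Gamma'_V$ is the projection on the first summand. By adjunction, the second arrow of (\ref{factor}) is thus a quasi-isomorphism provided that
\begin{equation}\label{vanish}
\RHom_{\JJJ\text{-}A}(\Gamma'_W,\Gamma'_{V'})=0.
\end{equation}

Since $V$ is small, $W$ has a finite covering by opens $W_i$ on which some $p_1^*a_i-p_2^*a_i$ is invertible. Injective modules are flabby, so the alternating \v Cech complex is a finite resolution of $\Gamma'_W$. Its terms are finite sums of bimodules $\Gamma'_T$, with $T$ open in some $W_i$. It suffices to prove (\ref{vanish}) with $W$ replaced by such a $T$.

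The element $a_i$ lies both in the centre of $\JJJ$ and in that of $A$. The derived category of bimodules can be formed over $\JJJ\otimes\bar A$ as well as over $\bar\JJJ\otimes A$. So each of the two actions of $a_i$ defines an endomorphism of its identity functor, commuting with shifts. Let $\theta$ be their difference. On $\Gamma'_T$, it is multiplication by $p_1^*a_i-p_2^*a_i$, which is invertible. On $\Gamma'_{V'}$, it is zero. Any $\varphi:\Gamma'_T\to\Gamma'_{V'}[n]$ satisfies $\varphi\theta=\theta\varphi=0$, so $\varphi=0$. This proves (\ref{vanish}).
\end{proof}

\begin{theorem}\label{main}
Let $k$ be a commutative ring. The flabby sheaf $\CC$ of $B_\infty$-algebras on $\sss$ has the following properties.
\begin{enumerate}
\item $\CC(X)\cong\CC(X,\ooo_X)$ for every scheme $X$.
\item $R\Gamma(X,\CC)=\CC(X)$ for every $X\in\sss$, on $\sss$ and on the Zariski, \'etale and pro-\'etale sites of $X$.
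\item $\CC(X)\cong\CC(X_\et,\ooo_X)$ for every algebraic space $X$ which is Zariski locally quasi-separated, or locally of finite type over $k$.
\item $\CC(\Spec A)\cong\CC(A)$. An $L$-\'etale map $A\to B$ induces on cohomology the map $HH^*(A)\to HH^*(A,B)\xleftarrow{\sim}HH^*(B)$.
\end{enumerate}
In particular, $\CC(X,\ooo_X)\cong\CC(X_\et,\ooo_X)$ for every scheme $X$.
\end{theorem}

\begin{proof}
In (1) and (3), the small objects of the relevant site form an affine basis, so Propositions \ref{basis} and \ref{compare} apply. Part (2) is Proposition \ref{acyc}. Part (4) follows from Propositions \ref{Oadm}, \ref{machine} and \ref{local}(3).
\end{proof}

\section{Local to global spectral sequences}

\begin{theorem}\label{spectr}
Let $X$ be any scheme over $k$.
\begin{enumerate}
\item Let $X_\tau$ be the Zariski, \'etale or pro-\'etale site of $X$, or $\sss/X$. There is a spectral sequence
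$$E_2^{p,q}=H^p(X_\tau,\mathbf{H}^q\CC)\Rightarrow HH^{p+q}(X),$$
where $\mathbf{H}^q\CC$ is the sheaf associated to $\Spec A\mapsto HH^q(A)$.
\item For every covering $(U_i\to X)$ in $\sss$ by schemes, there is a spectral sequence
$$E_1^{p,q}=\prod_{i_0,\dots,i_p}HH^q(U_{i_0}\times_X\dots\times_XU_{i_p})\Rightarrow HH^{p+q}(X).$$
\item If $Y\to X$ is an \'etale torsor under a discrete group $G$, then $\CC(X)=\CC(Y)^G$ as $B_\infty$-algebras, and there is a spectral sequence
$$E_2^{p,q}=H^p(G,HH^q(Y))\Rightarrow HH^{p+q}(X).$$
\end{enumerate}
\end{theorem}

\begin{proof}
To construct the spectral sequences, we may replace $\CC$ by a complex of Godement sheaves in degrees $\geq0$ (Proposition \ref{godement}). By Theorem \ref{main}, (1) is then its hypercohomology spectral sequence. Part (2) comes from its \v Cech double complex, since Godement sheaves have no higher \v Cech cohomology. For a torsor, the \v Cech complex is the standard complex of $G$. So (3) follows from (2) and the sheaf condition.
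\end{proof}

In the same way, Theorem \ref{ringed} gives the Zariski versions of (1) and (2) for every stable stack, and in particular for every ringed space.

\section{Obstructions to further extensions}\label{limits}

\subsection{Flat morphisms}
Among the usual classes of flat morphisms, we cannot go beyond the \'etale ones, even on cohomology and without asking for descent.

\begin{theorem}\label{optimal}
Let $\mmm$ be a class of flat, locally finitely presented morphisms of $k$-schemes which contains the open immersions and is stable under composition and base change. The following are equivalent.
\begin{enumerate}
\item Every morphism in $\mmm$ is \'etale.
\item On affine schemes and morphisms in $\mmm$, the assignment $\Spec A\mapsto HH^*(A)$ can be made into a presheaf of Gerstenhaber algebras whose degree zero part is the presheaf $\ooo$.
\end{enumerate}
\end{theorem}

\begin{proof}
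Theorem \ref{main}(4) shows that (1) implies (2). Suppose that (2) holds and (1) fails. Passing to an affine open of a geometric fibre, we find a morphism $\Spec B\to\Spec K$ in $\mmm$ which is not \'etale, with $K$ an algebraically closed field.

There is a minimal prime $\mathfrak p$ of $B$ with $(\Omega_{B/K})_{\mathfrak p}\neq0$. Otherwise every generic point would be a reduced isolated point, and $B$ would be \'etale. As $B_{\mathfrak p}$ is artinian local, a non-zero finite module has a non-zero map to its socle. Thus $\Hom_B(\Omega_{B/K},B)_{\mathfrak p}\neq0$, and $B$ has a non-zero $K$-derivation $\delta$.

Put $A'=K[t,\varepsilon]/(\varepsilon^2)$ and $B'=B\otimes_KA'$, and extend $\delta$ to $B'$ by $A'$-linearity. The morphism $\Spec B'\to\Spec A'$ lies in $\mmm$. The derivation $\partial/\partial t$ gives a class $\xi\in HH^1(A')$ with $[\xi,t]=1$. Let $\eta\in HH^1(B')$ be its image. Then $D=[\eta,-]$ is a derivation of $B'=HH^0(B')$ with $D(t)=1$.

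By functoriality, every $A'$-automorphism of $B'$ fixes $\eta$, and therefore commutes with $D$. Applying this to the automorphisms $1+\varepsilon\delta$ and $1+t\varepsilon\delta$, we get $[D,\varepsilon\delta]=0$ and
$$0=[D,t\varepsilon\delta]=D(t)\,\varepsilon\delta+t[D,\varepsilon\delta]=\varepsilon\delta.$$
This contradicts $\delta\neq0$.
\end{proof}

\subsection{Algebraic spaces and stacks}
The hypothesis in Theorem \ref{main}(3) cannot be dropped, whichever sheaf one uses.

\begin{proposition}\label{counter}
Consider either of the following \'etale coverings $Y\to X$.
\begin{enumerate}
\item $k=\mathbb F_p$, $Y=\Spec\overline{\mathbb F}_p$, and $X$ is the algebraic space $Y/\mathbb Z$, where $\mathbb Z$ acts freely through the Frobenius.
\item $k$ is an algebraically closed field, $Y=\Spec k$, and $X$ is the classifying stack of a finite group $G\neq1$.
\end{enumerate}
There is no complex $K$ of sheaves of $k$-modules on $X_\et$ such that $H^*(U,K)$ is isomorphic to $H^*\CC(U_\et,\ooo_U)$ for both $U=Y$ and $U=X$.
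\end{proposition}

\begin{proof}
We use that the Hochschild cohomology of the category of modules over an algebra is that of the algebra \cite[\S 6]{LVdB}.

(1) Put $F=\overline{\mathbb F}_p$. Sheaves on $X_\et$ are $\mathbb Z$-sets. The $\ooo_X$-modules are the modules over the skew Laurent ring $\Lambda=F[\phi,\phi^{-1}]$, where $\phi x=x^p\phi$. Since $k\to F$ is $L$-\'etale, $HH^*(F)=F$ by Proposition \ref{Oadm}. So $K$ would be quasi-isomorphic to a countable group with an action of $\mathbb Z$, and $H^1(X,K)$ would be countable.

However, $HH^1(\Lambda)$ is uncountable. Each element of $\Lambda$ commutes with $\phi^{n!}$ for large $n$. So every sequence $c=(c_n)_{n\geq1}$ in $\mathbb F_p$ defines a derivation $D_c=\sum_nc_n[\phi^{n!},-]$. For $x\in F$ we have
$$D_c(x)=\sum_nc_n(x^{p^{n!}}-x)\phi^{n!},$$
so the $D_c$ are pairwise distinct. As $\Lambda$ is countable, it has only countably many inner derivations.

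(2) Here $K$ would be quasi-isomorphic to a one-dimensional representation of $G$, so $\dim H^0(X,K)\leq1$. But $HH^0(kG)$ is the centre of $kG$, which has dimension at least two.
\end{proof}

\end{document}
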